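\documentclass[aps,preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Electromagnetic Dalitz decays of vector double heavy mesons:\\
radiative corrections and potential-independent form factor bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Dalitz decays $V\to Pl^-l^+$ of double heavy mesons without model wave functions.
For $l=e$ we obtain the ratio $R=\Gamma(V\to Pe^-e^+)/\Gamma(V\to P\gamma)$ in closed form at next-to-leading order in QED.
It gives $R=6.131(4)\times10^{-3}$ for $J/\psi\to\eta_c$, thirteen quoted errors above the most precise existing prediction, which is of leading order.
It also gives $\mathcal B(B_c^*\to B_ce^-e^+)=(5.23^{+0.04}_{-0.05})\times10^{-3}$.
For the hindered $2S\to1S$ transitions, the slope of the form factor is set by $\langle1S|r^2|2S\rangle$.
We prove upper and lower bounds on this matrix element that hold for any local potential and involve only masses and one electric dipole amplitude.
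A further inequality fixes the sign of the slope in bottomonium.
At leading nonvanishing order in the quark velocity, the $\Upsilon(2S)\to\eta_b$ form factor falls by about one half across the dilepton spectrum.
The ratio of the muon and electron rates is then $0.057(5)$, compared with $0.076$ from vector meson dominance and $0.126$ from the Bethe-Salpeter method.
\end{abstract}

\maketitle

\section{Introduction}

In an electromagnetic (EM) Dalitz decay $V\to Pl^-l^+$, a virtual photon flips a quark spin, and the lepton pair records the transition form factor at timelike momentum transfer.
These decays are now being measured in double heavy mesons.
The BESIII Collaboration found $\mathcal B(\psi(2S)\to\eta_ce^-e^+)=(3.77\pm0.40\pm0.18)\times10^{-5}$~\cite{BES22}.
It recently observed $J/\psi\to\eta_ce^-e^+$, with a rate of $(0.65\pm0.02\pm0.07)\%$ relative to $J/\psi\to\eta_c\gamma$~\cite{BES26}.
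The ATLAS Collaboration observed the $B_c^*$ and measured $M_{B_c^*}-M_{B_c}=64.5\pm1.4^{+1.0}_{-1.4}$~MeV~\cite{ATLAS}.

Several methods have been applied to these channels.
Ref.~\cite{Gu} used vector meson dominance (VMD).
Ref.~\cite{Wang} calculated nine charmonium, bottomonium and $B_c$ widths with the Bethe-Salpeter (BS) method, without uncertainties.
For $J/\psi\to\eta_ce^-e^+$ the best results come from lattice QCD.
Ref.~\cite{HPQCD} assigned a $1\%$ error to the missing QED corrections.
Ref.~\cite{ETMC} obtained $R=6.078(4)\times10^{-3}$ for the ratio to the radiative decay, and noted that these corrections are not included.
Such corrections are known analytically for the $\pi^0$ Dalitz decay~\cite{LS} and numerically for $\Sigma^0\to\Lambda e^-e^+$~\cite{SS,HL}.

Less is known about the hindered $2S\to1S$ transitions.
Their on-shell amplitudes have been studied in potential nonrelativistic QCD (pNRQCD)~\cite{BJV,PS} and on the lattice~\cite{Hughes}, and Ref.~\cite{RR} gave an upper bound on $\Gamma(\psi(2S)\to\eta_c\gamma)$.
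However, the two predictions for the dilepton modes~\cite{Gu,Wang} differ by about $70\%$ in the ratio of the muon and electron rates.

In this paper we address both problems.
We derive the next-to-leading order (NLO) QED correction to $R$ in closed form, following the spectral-function approach of Lautrup and Smith~\cite{LS}.
We then relate the slope of a hindered form factor to $\langle1S|r^2|2S\rangle$ and bound this matrix element from both sides.
The sum rules that we use are classical, and their application to quarkonium goes back to Refs.~\cite{Jackson,QR,BM}.
To our knowledge, the lower bound, the sign determination and their consequences for Dalitz decays are new.

Sec.~II contains the formulas, Sec.~III the numerical results, and Sec.~IV a summary.
The phase space integrals and the proofs of the bounds are given in the Appendices.

\section{Theoretical calculations}

Let $M$ and $M_f$ be the masses of $V$ and $P$, and let $Q^2$ be the squared mass of the virtual photon.
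The hadronic matrix element has one form factor,
\begin{equation}
H^\mu=\epsilon^{\mu\nu\alpha\beta}\epsilon_\nu P_\alpha P_{f\beta}\,t(Q^2).
\end{equation}
We define
\begin{equation}
\Delta=M-M_f,\quad x=\frac{Q^2}{\Delta^2},\quad y=\frac{4m_l^2}{\Delta^2},\quad
\xi=\frac{\Delta^2}{(M+M_f)^2},\quad F(x)=\frac{t(Q^2)}{t(0)}.
\end{equation}
In the rest frame of $V$ the photon three-momentum obeys $\vec k^2=k_\gamma^2(1-x)(1-\xi x)$, where $k_\gamma=(M^2-M_f^2)/2M$.
The spin-summed squared amplitude is proportional to $\vec k^2t^2$, and phase space supplies another power of $|\vec k|$.
The width for emitting a photon of mass $Q$ is therefore $\Gamma(V\to P\gamma)W(x)$, with
\begin{equation}\label{W}
W(x)=(1-x)^{3/2}(1-\xi x)^{3/2}F(x)^2 .
\end{equation}
The sum over the states into which this photon converts gives the spectral density of the photon propagator.
We write the renormalized propagator as $-ig_{\mu\nu}d(Q^2)/Q^2$, with $d(0)=1$ and $\rho=-{\rm Im}\,d(Q^2+i0)/\pi$. Then
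\begin{equation}\label{spectral}
R=\int_y^1\frac{dx}{x}\,\rho(x\Delta^2)\,W(x).
\end{equation}

At lowest order $\rho=(\alpha/3\pi)(1+y/2x)\sqrt{1-y/x}$, and Eq.~(\ref{spectral}) is the Kroll-Wada formula~\cite{KW}.
For $F=1+\beta x$, dropping the small terms of order $\xi^2$ and $\xi\beta^2$, it reads
\begin{equation}\label{LO}
R^{\rm LO}=\frac{\alpha}{3\pi}\,G,\qquad
G=G_0+\Big(2\beta-\frac32\xi\Big)G_1+(\beta^2-3\xi\beta)\,G_2 .
\end{equation}
The functions $G_n(y)$ are given in Appendix~\ref{appA}.
For electrons,
\begin{equation}\label{Ge}
G_0\simeq2\ln\frac{2\Delta}{m_e}-\frac{13}{3}+\frac94y,\qquad
G_1\simeq\frac25-\frac32y,\qquad G_2\simeq\frac4{35}.
\end{equation}

We now calculate the $O(\alpha^2)$ term of $R$ for electrons, inclusive of an additional photon of any energy.
There are three classes of diagrams.

(i) Photon loops attached only to the quarks are part of $t(Q^2)$. Their contribution to $t(0)$ cancels in $R$, and they change the slope only at relative order $\alpha$.

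(ii) Diagrams in which two photons leave the hadronic transition vanish for quarkonium, because $V$ has $C=-1$ and $P$ has $C=+1$.
For the $B_c^*$, their interference with the one-photon amplitude is an electron loop with three vertices. It cancels in the integrated rate by Furry's theorem.
Real emission from the $B_c^{(*)}$ itself remains. Its relative size is $\alpha/\pi$ times the squared recoil velocity or $\Delta^2\langle r^2\rangle$, and we neglect it.

(iii) The lepton vertex correction, bremsstrahlung from the leptons and vacuum polarization together make up the $O(\alpha^2)$ term of $\rho$.

Equation~(\ref{spectral}) therefore holds at NLO, with $Q$ the mass of the $e^-e^+(\gamma)$ system.
For polynomial $F$, the function $W$ is analytic in $|x|<1$, and $W(0)=1$.
Cauchy's theorem on the disc, cut along $[y,1]$, gives
\begin{equation}\label{circle}
1+R=\oint_{|x|=1}\frac{dx}{2\pi i\,x}\,d(x\Delta^2)\,W(x).
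\end{equation}
On this circle $|Q^2|\gg m_e^2$, so we can use the asymptotic form of the two-loop propagator~\cite{KS},
\begin{equation}\label{das}
d_{\rm as}(L)=1+\frac\alpha\pi\Big(\frac L3-\frac59\Big)
+\Big(\frac\alpha\pi\Big)^2\Big[\Big(\frac L3-\frac59\Big)^2+\frac L4+\zeta(3)-\frac5{24}\Big],
\end{equation}
where $L=\ln(-Q^2/m_e^2)$.
The omitted terms are $O(y)$ up to logarithms.

Let $\ell=\frac13\ln(x\Delta^2/m_e^2)-\frac59$.
The average of $d_{\rm as}$ over a circle of radius $x$ is
\begin{equation}\label{C}
\begin{aligned}
C(x)&=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,d_{\rm as}\Big(\ln\frac{x\Delta^2}{m_e^2}+i\phi\Big)\\
&=1+\frac\alpha\pi\,\ell+\Big(\frac\alpha\pi\Big)^2\Big[\ell^2+\frac34\ell+\zeta(3)+\frac5{24}-\frac{\pi^2}{27}\Big].
\end{aligned}
\end{equation}
By the first line, $xC'(x)$ is the spectral density of $d_{\rm as}$.
We shrink the contour in Eq.~(\ref{circle}) to a circle of radius $\eta$ plus the two sides of the cut, and integrate by parts using $W(1)=0$:
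\begin{equation}
1+R=\lim_{\eta\to0}\Big[C(\eta)+\int_\eta^1dx\,C'W\Big]=\langle C\rangle,\qquad
\langle\cdots\rangle\equiv-\int_0^1dx\,W'(x)\,(\cdots).
\end{equation}
Here $\langle1\rangle=1$, and comparison with Eq.~(\ref{LO}) gives $\langle\ell\rangle=G/3$ up to $O(y)$.
With $\sigma^2=\langle\ln^2x\rangle-\langle\ln x\rangle^2$ we have $\langle\ell^2\rangle=(G^2+\sigma^2)/9$, and hence
\begin{equation}\label{NLO}
R^{\rm NLO}=\frac{\alpha}{3\pi}\,G+\Big(\frac\alpha\pi\Big)^2\Big[\frac{G^2}{9}+\frac G4+c\Big],\qquad
c=\zeta(3)+\frac5{24}-\frac{\pi^2}{27}+\frac{\sigma^2}{9}.
\end{equation}
The first term keeps the exact dependence on $m_e$.
For the $1S\to1S$ transitions, $\beta$ and $\xi$ are below $10^{-2}$, so $W=(1-x)^{3/2}$ suffices in $c$.
In terms of the trigamma function, $\sigma^2=\psi'(1)-\psi'(5/2)=40/9-\pi^2/3$, and
\begin{equation}\label{c}
c=\zeta(3)-\frac{2\pi^2}{27}+\frac{455}{648}=1.17314 .
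\end{equation}

As a check, consider $\pi^0\to\gamma e^-e^+$.
In that case $W=(1-x)^3$, $\sigma^2=49/36$ and $G=2L_\pi-7/2$ with $L_\pi=\ln(M_\pi/m_e)$, and either photon can convert.
Twice the bracket in Eq.~(\ref{NLO}) is
$\frac89L_\pi^2-\frac{19}9L_\pi+2\zeta(3)-\frac{2\pi^2}{27}+\frac{137}{81}$,
which is the analytic result of Ref.~\cite{LS}.\footnote{For $\Sigma^0\to\Lambda e^-e^+$ with a constant form factor, Eq.~(\ref{NLO}) gives $R=5.530\times10^{-3}$, a correction of $0.84\%$. The numerical integrations give $5.532\times10^{-3}$~\cite{SS} and $0.90\%$~\cite{HL}. We have not traced this small difference. It is below the error from $\Delta$ in each channel of Table~\ref{tab1}.}

For the hindered transitions of quarkonium, $\beta$ is no longer small.
Let $H=\vec p^{\,2}/m+U(r)$ be the leading-order Hamiltonian.
Its $S$-wave levels are $E_n$, with radial functions $u_n$ and $u_n'(0)>0$, and its $P$-wave levels are $E_{nP}$.
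We write $O_{12}=\langle1S|O|2S\rangle$ and
\begin{equation}
N=-(r^2)_{12},\qquad D_S=E_2-E_1,\qquad D_P=E_{1P}-E_1,\qquad \delta=E_2-E_{1P}.
\end{equation}
At leading nonvanishing order in the quark velocity $v$, pNRQCD gives (Ref.~\cite{BJV} and Eq.~(12) of Ref.~\cite{PS})
\begin{equation}\label{I0}
\Gamma(2^3S_1\to1^1S_0\gamma)=\frac43\alpha e_Q^2\frac{k_\gamma^3}{m^2}I_0^2,\qquad
I_0=\frac{k_\gamma^2}{24}N-\frac56\frac{(p^2)_{12}}{m^2}+h .
\end{equation}
The term $h$ is the matrix element of the triplet-singlet splitting potential divided by $D_S$.
This potential is a contact interaction at the order considered.
Its matrix elements factorize, so $h=\sqrt{\Delta_1\Delta_2}/D_S$, where $\Delta_n$ is the $nS$ hyperfine splitting.

To take the photon off shell, we must distinguish its energy $\omega$ from $|\vec k|$.
Only transverse photons contribute.
In the Lagrangian of Ref.~\cite{BJV}, Eq.~(10), the operator $(\vec r\cdot\vec\nabla)^2\vec\sigma\cdot\vec B$ produces the first term of $I_0$, and it does so with the factor $\vec k^2$.
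All the other contributions, including recoil, are linear in $\vec k$, with coefficients that depend on the photon only through $\omega$.
Since $\omega=k_\gamma+Q^2/2M$, these coefficients are constant across the spectrum up to relative order $\Delta/M\sim v^2$.
In contrast, $\vec k^2$ falls from $k_\gamma^2$ to zero.
The off-shell amplitude is thus $I_0-k_\gamma^2Nx/24$, that is,
\begin{equation}\label{beta}
F(x)=1+\beta x,\qquad \beta=-\frac{k_\gamma^2N}{24\,I_0}\,\big[1+O(v^2)\big].
\end{equation}
We have neglected the OZI-suppressed coupling of the photon to light quarks.
Both $k_\gamma^2N$ and $I_0$ are $O(v^2)$, so $\beta$ is of order one.
A single quarkonium pole of mass $\Lambda$ gives instead $\beta=\Delta^2/\Lambda^2=O(v^4)$.

The radiative width determines $|I_0|$.
It remains to find $N$ and the sign of $I_0$.
Let $b_1$ be the radial matrix element of $r$ between $2S$ and $1P$, which is measured through~\cite{QR}
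\begin{equation}\label{E1}
\Gamma(2^3S_1\to1^3P_J\gamma)=\frac4{27}(2J+1)\,\alpha e_Q^2k_J^3\,b_1^2 ,
\end{equation}
where $k_J$ is the photon energy. Define
\begin{equation}
g=m\,\delta\,b_1^2,\qquad
\kappa=\frac{2}{\big(\sqrt{E_{2P}-E_1}+\sqrt{E_{2P}-E_2}\big)^2}.
\end{equation}
In Appendix~\ref{appB} we prove the following two statements.

First, for any local potential with the observed level order $E_1<E_{1P}<E_2<E_{2P}$, one has $N>0$ and $g\le2$, and
\begin{equation}\label{bounds}
\Big[1-\frac\kappa2(D_P-\delta)\Big]\sqrt{\frac{g(1+g)}{D_P\,\delta}}-\kappa\sqrt{(2-g)(3+g)}
\;\le\; mN\;\le\;\sqrt{\frac{12}{D_SD_P}} .
\end{equation}
The lower bound remains valid if $E_{2P}$ is replaced by any value between $E_2$ and $E_{2P}$.
Both bounds are attained by the harmonic oscillator, for which $g=2$ and $mN=\sqrt6/D_P$.

Second, if $U''\le0$ and $\nabla^2U\ge0$ for $r>0$, then
\begin{equation}\label{pbounds}
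\frac{D_S^2N}{12}\le\frac{(p^2)_{12}}{m^2}\le\frac{D_S^2N}{4}.
\end{equation}
The linear potential attains the left bound and the Coulomb potential attains the right one.
Concavity is a general property of the static potential~\cite{Bachas}.
The condition $\nabla^2U\ge0$ says that the coupling $r^2U'$ grows with distance. It is the standard assumption that explains $E_{1P}<E_2$~\cite{BGM}, and it holds for the Cornell, logarithmic and confining power-law potentials.
Combining Eqs.~(\ref{I0}) and (\ref{pbounds}), we obtain
\begin{equation}\label{Ibounds}
h-\frac{N}{24}\big(5D_S^2-k_\gamma^2\big)\le I_0\le h-\frac N{72}\big(5D_S^2-3k_\gamma^2\big).
\end{equation}

\section{Numerical results and discussions}

All numbers below are direct evaluations of the formulas in Sec.~II.
Masses and branching fractions are from Ref.~\cite{PDG} unless stated otherwise, and $\alpha^{-1}=137.036$.

Table~\ref{tab1} shows the $1S\to1S$ results.
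For $J/\psi\to\eta_c$ we take $\Delta$ and the slope $t'(0)/t(0)=0.238(9)$~GeV$^{-2}$ from Ref.~\cite{ETMC}, so that $\beta=3.03\times10^{-3}$.
Our leading-order value reproduces theirs.
For the other two channels we set $\beta=0$. Even a slope of $1$~GeV$^{-2}$ would change $R$ by only $0.05\%$.

\begin{table}[htb]
\centering
\caption{\label{tab1}The ratio $R$ for the $1S\to1S$ transitions. The errors are those from $\Delta$.}
\setlength{\tabcolsep}{0.35cm}
\begin{tabular}{ccccc}
\hline\hline
Channel & $\Delta$ (MeV) & $G$ & $10^3R^{\rm LO}$ & $10^3R^{\rm NLO}$\\ \hline
$J/\psi\to\eta_ce^-e^+$ & $112.8(3)$ & $7.8494$ & $6.078$ & $6.131(4)$\\
$\Upsilon(1S)\to\eta_be^-e^+$ & $61.7(2.0)$ & $6.6409$ & $5.142$ & $5.18(5)$\\
$B_c^*\to B_ce^-e^+$ & $64.5^{+1.7}_{-2.0}$~\cite{ATLAS} & $6.7296$ & $5.211$ & $5.25^{+0.04}_{-0.05}$\\
\hline\hline
\end{tabular}
\end{table}

For the $J/\psi$, the NLO term is $5.39\times10^{-5}$, or $0.886\%$ of the leading term.
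The leading logarithm of the next order is $(\alpha G/3\pi)^3=2\times10^{-7}$.
Muon vacuum polarization shifts the slope by $-\alpha/(15\pi m_\mu^2)$ and $R$ by $-1\times10^{-7}$, and the hadronic effect is of similar size.
We assign an error of $10^{-6}$ to these terms together, and find
\begin{equation}
\frac{\Gamma(J/\psi\to\eta_ce^-e^+(\gamma))}{\Gamma(J/\psi\to\eta_c\gamma)}
=6.131(4)_\Delta(1)_{\rm QED}\times10^{-3}.
\end{equation}
The shift from the result of Ref.~\cite{ETMC} is thirteen times the error quoted there.
The QED uncertainty of the ratio is $0.02\%$, compared with the $1\%$ of Ref.~\cite{HPQCD}.
As in those papers, the $\eta_c$ is treated as stable. For a given experimental line shape, Eq.~(\ref{NLO}) should be applied at each $\eta_c$ invariant mass.

With the lattice value $\Gamma(J/\psi\to\eta_c\gamma)=2.175(29)$~keV~\cite{ETMC}, we get
\begin{equation}
\Gamma(J/\psi\to\eta_ce^-e^+(\gamma))=13.34(18)~{\rm eV},\qquad
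\mathcal B=1.44(3)\times10^{-4}.
\end{equation}
The BS result is $1.15\times10^{-4}$~\cite{Wang}.
Our ratio agrees with the measured one, $6.5(7)\times10^{-3}$.
The smaller branching fraction quoted by BESIII, $0.92(14)\times10^{-4}$, reflects the input $\mathcal B(J/\psi\to\eta_c\gamma)=1.41\%$ used there~\cite{BES26}.

The $B_c^*$ cannot emit a pion, and its weak width, of order $10^{-3}$~eV, is negligible against a radiative width of tens of eV.
Its Dalitz branching fraction, which was left open in Ref.~\cite{Wang}, therefore needs no hadronic normalization:
\begin{equation}
\mathcal B(B_c^*\to B_ce^-e^+(\gamma))=\frac{R}{1+R}=\big(5.23^{+0.04}_{-0.05}\big)\times10^{-3}.
\end{equation}

For the hindered transitions we use spin-averaged levels and take $m$ to be half the spin-averaged $1S$ mass.
The total widths are $31.98(2.63)$~keV for $\Upsilon(2S)$ and $286(16)$~keV for $\psi(2S)$.
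We extract $b_1^2$ from the sum of Eq.~(\ref{E1}) over $J$. The summed branching fractions are $17.85\%$ and $28.9\%$, respectively.
We extract $|I_0|$ from $\mathcal B(\Upsilon(2S)\to\eta_b\gamma)=5.5^{+1.1}_{-0.9}\times10^{-4}$ and $\mathcal B(\psi(2S)\to\eta_c\gamma)=3.6(5)\times10^{-3}$.
For charmonium we use $3.87$~GeV as a lower estimate of $E_{2P}$.
The inputs and the resulting intervals are listed in Table~\ref{tab2}.

\begin{table}[htb]
\centering
\caption{\label{tab2}Inputs and bounds for the $2S\to1S$ transitions, in GeV units. The intervals are evaluated at the central inputs.}
\setlength{\tabcolsep}{0.5cm}
\begin{tabular}{ccc}
\hline\hline
 & $\Upsilon(2S)\to\eta_b$ & $\psi(2S)\to\eta_c$\\ \hline
$m$ & $4.722$ & $1.534$\\
$D_S,\ D_P$ & $0.5723,\ 0.4549$ & $0.6053,\ 0.4566$\\
$E_{2P}-E_2$ & $0.243$ & $0.196$\\
$\Delta,\ k_\gamma$ & $0.6247,\ 0.6052$ & $0.7020,\ 0.6352$\\
$\Delta_1,\ \Delta_2$ & $0.0617,\ 0.0244$ & $0.1128,\ 0.0484$\\
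$b_1^2$ & $2.70(24)$ & $3.97(23)$\\
$g,\ \kappa$ & $1.496,\ 1.027$ & $0.905,\ 1.117$\\
$h$ & $0.068(6)$ & $0.122$\\
$|I_0|$ from data & $0.040(4)$ & $0.047(4)$\\ \hline
$N$, Eq.~(\ref{bounds}) & $[1.14,\,1.44]$ & $[1.21,\,4.29]$\\
$I_0$, Eq.~(\ref{Ibounds}) & $[-0.008,\,0.059]$ & $[-0.13,\,0.11]$\\
$|\beta|$, Eq.~(\ref{beta}) & $[0.43,\,0.54]$ & $[0.44,\,1.54]$\\
\hline\hline
\end{tabular}
\end{table}

In bottomonium the bounds determine $N$ to $\pm12\%$ without any choice of potential.
The interval for $I_0$ contains $+0.040$ and excludes $-0.040$.
To admit the negative solution, higher orders in $v$ would have to supply about half of $h$, even for the least favorable potential.
We therefore take $I_0>0$, which gives
\begin{equation}
\beta=-0.49\pm0.06\pm0.06\pm0.10 .
\end{equation}
The first error is the half-width of the interval and the second is experimental.
The third is an estimate of the relativistic corrections, taken as $20\%$, about twice $v^2$.
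The form factor thus loses about half of its value between $Q^2=0$ and the endpoint.
VMD gives $\beta=+0.004$, and the BS form factor of Ref.~\cite{Wang} rises with $Q^2$.

The rates follow from Eq.~(\ref{LO}) and are shown in Table~\ref{tab3}.
We quote them at leading order in $\alpha$, because the QED corrections are well below the hadronic errors.
Equation~(\ref{NLO}) would raise the electron modes by $1.1\%$.

\begin{table}[htb]
\centering
\caption{\label{tab3}The $2S\to1S$ Dalitz decays. The intervals correspond to those of $|\beta|$ in Table~\ref{tab2}. Our branching fractions also carry the error of the radiative branching fraction, about $18\%$ for $\Upsilon(2S)$ and $14\%$ for $\psi(2S)$.}
\setlength{\tabcolsep}{0.25cm}
\begin{tabular}{ccccc}
\hline\hline
Channel & Method & $10^6\mathcal B(e^-e^+)$ & $10^6\mathcal B(\mu^-\mu^+)$ & $\Gamma_{\mu\mu}/\Gamma_{ee}$\\ \hline
$\Upsilon(2S)\to\eta_b$ & This work & $4.63$--$4.66$ & $0.255$--$0.275$ & $0.055$--$0.059$\\
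 & VMD~\cite{Gu} & $3.4$ & $0.26$ & $0.076$\\
 & BS~\cite{Wang} & $0.968$ & $0.122$ & $0.126$\\ \hline
$\psi(2S)\to\eta_c$ & This work, $\beta<0$ & $29$--$31$ & $1.1$--$2.2$ & $0.039$--$0.072$\\
 & This work, $\beta>0$ & $33$--$36$ & $3.6$--$6.0$ & $0.110$--$0.166$\\
 & VMD~\cite{Gu} & $31$ & $2.9$ & $0.092$\\
 & BS~\cite{Wang} & $26.2$ & $4.11$ & $0.157$\\
\hline\hline
\end{tabular}
\end{table}

The cleanest observable is the ratio of the muon and electron rates.
Adding the errors of $\beta$ in quadrature, we predict
\begin{equation}
\frac{\Gamma(\Upsilon(2S)\to\eta_b\mu^-\mu^+)}{\Gamma(\Upsilon(2S)\to\eta_be^-e^+)}=0.057\pm0.005 .
\end{equation}
This is $25\%$ below the VMD value and less than half of the BS value.
The absolute VMD rates in Table~\ref{tab3} are normalized to an older and smaller radiative width.
The BS electron rate is about five times smaller than the measured radiative branching fraction implies.

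For $\psi(2S)$ the result is weaker.
Equation~(\ref{Ibounds}) allows both signs of $I_0$.
In addition, the values of $b_1^2$ from the three $\chi_{cJ}$ lines scatter by about $25\%$, which signals sizable relativistic corrections, so the intervals are only indicative.
Both branches are compatible with the BESIII electron rate.
They are well separated in the muon mode, and the VMD value lies in the gap between them.
A measurement of $\psi(2S)\to\eta_c\mu^-\mu^+$ would therefore determine the sign of $I_0$, which the radiative width cannot do.
We make no prediction for the $B_c^*(2S)$, whose radiative widths have not been measured.

\section{Summary}

We have obtained the ratio of the Dalitz and radiative widths of a vector double heavy meson in closed form at NLO in QED.
For $J/\psi\to\eta_c$ it is $6.131(4)\times10^{-3}$, with an error now dominated by the $\eta_c$ mass.
For $\Upsilon(1S)\to\eta_b$ it is $5.18(5)\times10^{-3}$, and the $B_c^*$ Dalitz branching fraction is $(5.23^{+0.04}_{-0.05})\times10^{-3}$.

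For the hindered transitions, the form factor changes by an amount of order one across the spectrum.
We have bounded its slope from both sides for an arbitrary local potential, and have fixed its sign in bottomonium under a standard condition on the shape of the potential.
The inequalities are exact for the Schr\"odinger Hamiltonian, while the relativistic corrections to their application are estimated and not bounded.
They give a muon-to-electron ratio of $0.057(5)$ for $\Upsilon(2S)\to\eta_bl^-l^+$, and two separated ranges for $\psi(2S)\to\eta_cl^-l^+$.
These predictions can be tested at Belle~II and BESIII.

\appendix
\section{Phase space integrals}\label{appA}

The integrals in Eq.~(\ref{LO}) are
\begin{equation}
G_n=\int_y^1dx\,x^{n-1}(1-x)^{3/2}\Big(1+\frac y{2x}\Big)\sqrt{1-\frac yx}.
\end{equation}
Let $X=x(1-x)(x-y)$ and $\mu_j=\frac12\int_y^1dx\,x^j/\sqrt X$.
The substitution $x=1-(1-y)\sin^2\theta$ gives $\mu_0=\mathbf K$ and $\mu_1=\mathbf E$, the complete elliptic integrals of modulus $\sqrt{1-y}$.
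Integrating the derivative of $x^j\sqrt X$ gives
\begin{equation}
(2j+3)\mu_{j+2}=(2j+2)(1+y)\mu_{j+1}-(2j+1)y\,\mu_j .
\end{equation}
The integrand of $G_n$ equals $x^{n-2}(x+y/2)(x-y)(1-x)^2/\sqrt X$.
Expanding the polynomial and applying the recurrence, we find
\begin{equation}
\begin{aligned}
G_0&=\Big(2+\frac53y-y^2\Big)\mathbf K-\frac{13-5y}{3}\,\mathbf E,\\
G_1&=\frac15\big[(2-7y-3y^2)\,\mathbf E-y(1-9y)\,\mathbf K\big],\\
G_2&=\frac1{35}\big[(4+y+29y^2-10y^3)\,\mathbf E-y(2+27y-5y^2)\,\mathbf K\big].
\end{aligned}
\end{equation}
The expansion at small $y$ gives Eq.~(\ref{Ge}).

For muons in $\Upsilon(2S)$ decay, $y=0.11443$ and $(G_0,G_1,G_2)=(0.8517,0.2607,0.1016)$.
For muons in $\psi(2S)$ decay, $y=0.09061$ and $(G_0,G_1,G_2)=(1.0360,0.2855,0.1055)$.
For electrons, $G_0=11.270$ and $11.504$, respectively.

\section{Proof of the bounds}\label{appB}

We take $U$ to be smooth for $r>0$ and no more singular than $1/r$ at the origin.
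If there is a continuous spectrum, it is included in the sums.
The radial Hamiltonians are
\begin{equation}
H_l=-\frac1m\frac{d^2}{dr^2}+\frac{l(l+1)}{mr^2}+U .
\end{equation}
Let $v_n$ be the normalized $P$-wave radial functions, and define
\begin{equation}
a_n=\int_0^\infty dr\,v_nru_1,\qquad b_n=\int_0^\infty dr\,v_nru_2,\qquad f=mD_Pa_1^2 .
\end{equation}

\emph{Positivity.}
The function $w(r)=\int_0^rdr'\,u_1u_2$ vanishes at $r=0$ and, by orthogonality, at infinity.
Since $u_1>0$ and $u_2$ has exactly one node, $w$ first rises and then falls, so $w>0$.
Integration by parts gives, for a function $\varphi(r)$,
\begin{equation}\label{parts}
\varphi_{12}=-\int_0^\infty dr\,\varphi'(r)\,w(r).
\end{equation}
In particular $N=2\int dr\,rw>0$.

\emph{Sum rules.}
Direct differentiation gives
\begin{equation}
\begin{aligned}
(H_1-E_i)\,ru_i&=\frac2m\Big(\frac{u_i}r-u_i'\Big),\\
(H_0-E_{1P})\,rv_1&=-\frac2m\Big(\frac{v_1}r+v_1'\Big),\\
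(H_0-E_1)\,r^2u_1&=-\frac2m\big(u_1+2ru_1'\big).
\end{aligned}
\end{equation}
We multiply the first line by $ru_j$ and symmetrize in $i,j$. We multiply the second by $rv_1$ and the third by $r^2u_1$.
Integrating and inserting complete sets of states, we obtain
\begin{align}
&\sum_n(E_{nP}-E_1)a_n^2=\sum_n(E_{nP}-E_2)b_n^2=\frac3m,\label{S1}\\
&\sum_n\tau_na_nb_n=0,\qquad \tau_n\equiv E_{nP}-\frac{E_1+E_2}2,\label{S2}\\
&\sum_n(E_n-E_{1P})\Big(\int dr\,u_nrv_1\Big)^2=-\frac1m,\label{S3}\\
&\sum_n(E_n-E_1)\,\langle nS|r^2|1S\rangle^2=\frac4m\langle1S|r^2|1S\rangle.\label{S4}
\end{align}

\emph{Upper bound on $N$.}
Equation~(\ref{S1}) gives $\langle1S|r^2|1S\rangle=\sum_na_n^2\le3/(mD_P)$.
Keeping only the $n=2$ term of Eq.~(\ref{S4}), we get $D_SN^2\le12/(m^2D_P)$.
This is the right side of Eq.~(\ref{bounds}).

\emph{Lower bound on $N$.}
The first two terms of Eq.~(\ref{S3}) are $-f/m$ and $g/m$, and the others are nonnegative.
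Hence $f\ge1+g$.
Separating the $n=1$ terms in Eq.~(\ref{S1}) gives
\begin{equation}\label{tails}
\sum_{n\ge2}p_n^2a_n^2=\frac{3-f}m,\qquad \sum_{n\ge2}q_n^2b_n^2=\frac{3+g}m,
\end{equation}
where $p_n=\sqrt{E_{nP}-E_1}$ and $q_n=\sqrt{E_{nP}-E_2}$.
Thus $1+g\le f\le3$, and $g\le2$.

Completeness gives $-N=\sum_na_nb_n$.
We subtract $\kappa$ times Eq.~(\ref{S2}):
\begin{equation}\label{split}
-N=(1-\kappa\tau_1)\,a_1b_1+\sum_{n\ge2}(1-\kappa\tau_n)\,a_nb_n .
\end{equation}
For $n\ge2$ we have $\tau_n=(p_n^2+q_n^2)/2$.
The inequality $|1-\kappa\tau_n|\le\kappa p_nq_n$ is therefore equivalent to
\begin{equation}\label{kap}
(p_n-q_n)^2\le\frac2\kappa\le(p_n+q_n)^2 .
\end{equation}
Since $2/\kappa=(p_2+q_2)^2$, the right inequality holds because $p_n+q_n$ increases with $n$.
The left one holds because $(p_n-q_n)^2\le p_n^2-q_n^2=D_S\le2/\kappa$.
Both remain true if $E_{2P}$ in the definition of $\kappa$ is lowered to any value above $E_2$.

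By the Cauchy-Schwarz inequality and Eq.~(\ref{tails}), the sum in Eq.~(\ref{split}) is at most $(\kappa/m)\sqrt{(3-f)(3+g)}$ in magnitude.
Moreover, $\tau_1=(D_P-\delta)/2<D_S/2\le1/\kappa$, so the coefficient of $a_1b_1$ is positive.
It follows that
\begin{equation}
mN\ge(1-\kappa\tau_1)\sqrt{\frac{fg}{D_P\,\delta}}-\kappa\sqrt{(3-f)(3+g)} .
\end{equation}
The right side increases with $f$.
Replacing $f$ by its minimum $1+g$ gives the left side of Eq.~(\ref{bounds}).

\emph{Bounds on $(p^2)_{12}$.}
The double commutator is $[H,[H,r^2]]=-8p^2/m^2+4rU'/m$, and $H_{12}=0$ implies $(p^2)_{12}=-mU_{12}$.
The matrix element between $1S$ and $2S$ therefore gives
\begin{equation}
D_S^2N=-\frac4m\,(2U+rU')_{12}.
\end{equation}
Using Eq.~(\ref{parts}) and $(U+rU')'=r\nabla^2U$, we find
\begin{equation}
\begin{aligned}
D_S^2N-4\,\frac{(p^2)_{12}}{m^2}&=-\frac4m(U+rU')_{12}=\frac4m\int_0^\infty dr\,w\,r\,\nabla^2U\ge0,\\
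12\,\frac{(p^2)_{12}}{m^2}-D_S^2N&=\frac4m(rU'-U)_{12}=-\frac4m\int_0^\infty dr\,w\,r\,U''\ge0 .
\end{aligned}
\end{equation}
This proves Eq.~(\ref{pbounds}).
The lower limit on $I_0$, which fixes the sign in bottomonium, uses only the first line and hence only $\nabla^2U\ge0$.

\end{document}
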